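\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=2pt}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof that unavoidable oriented graphs are strongly unavoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benford, DeBiasio, and Larson showed that a countably-infinite oriented graph which appears in every countably-infinite tournament appears in each of them as a \emph{spanning} subgraph, and they characterized these oriented graphs. We give a short proof of their theorem. Ramsey's theorem is applied once, to find an infinite transitive subtournament. The oriented graph is then laid along this subtournament in order, with an occasional source or sink diverted to cover a vertex that has been missed.
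\end{abstract}

\section{Introduction}

A tournament is an orientation of a complete graph. The rest of our terminology is collected in Section~\ref{sec:not}.

Every finite acyclic oriented graph lies in all sufficiently large tournaments, because large tournaments have large transitive subtournaments. Spanning copies are much harder to come by. One well-known result of this kind, due to Havet and Thomass\'e \cite{HT}, is that for $n\geq 8$ every tournament on $n$ vertices contains every oriented path on $n$ vertices.

Benford, DeBiasio, and Larson \cite{BDL} discovered that for countably-infinite oriented graphs a spanning copy comes at no extra cost. They call such an oriented graph \emph{unavoidable} if every countably-infinite tournament contains it, and \emph{strongly unavoidable} if every countably-infinite tournament contains it as a spanning subgraph. The purpose of this note is to give a simpler proof of their main theorem.

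\begin{theorem}[Benford, DeBiasio, Larson {\cite[Theorem 1.1]{BDL}}]\label{thm:main}
For a countably-infinite oriented graph $G$, these four conditions are equivalent.
\begin{enumerate}[label={(\textbf{C\arabic*})}]
\item\label{c1} $G$ is strongly unavoidable.
\item\label{c2} $G$ is unavoidable.
\item\label{c3} Both $K_\omega$ and $K_{\omega^*}$ contain $G$.
\item\label{c4} $G$ is locally-finite and contains neither a directed cycle nor an infinite directed path.
\end{enumerate}
\end{theorem}

The difficulty lies in \ref{c4}$\Rightarrow$\ref{c1}. The proof in \cite[Section 2.2]{BDL}, which is the only one we know of, first makes $G$ connected and partitions it into layers of alternating type. It then gives each vertex of the tournament a sign, by a recursion that imitates an ultrafilter. Finally it embeds five or six layers at a time, keeping the type of the last layer matched with the signs of its images. We need no connectivity, layers, or signs. Instead we prove the following statement by a direct greedy construction.

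\begin{theorem}\label{thm:span}
Let $G\subseteq K_\omega$ be a locally-finite oriented graph with infinitely many sources and infinitely many sinks. If $K$ is a countably-infinite tournament with $K_\omega\subseteq K$, then $G$ is a spanning subgraph of $K$.
\end{theorem}

The device of covering the first missed vertex of $K$ by a source or a sink comes from \cite{BDL}. It is used there in the countable case, and also in Lemmas 3.10 and 3.11, where an uncountable oriented graph is embedded one component at a time. Ramsey's theorem is also used in \cite{BDL}, to obtain a copy of $G$ that need not be spanning. What we add is that a single copy of $K_\omega$, fixed in advance, can carry the whole spanning embedding. We embed each diverted source or sink in the same round as all of its neighbors. Every edge between different rounds then lands in the copy of $K_\omega$, where it automatically points the right way.

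\subsection{Notation}\label{sec:not}

An \emph{embedding} of an oriented graph $G$ in an oriented graph $K$ is an injection $\varphi:V(G)\to V(K)$ taking each edge $(v,w)$ to an edge $(\varphi(v),\varphi(w))$. We write $G\subseteq K$ if there is one, and call $G$ a \emph{spanning subgraph} of $K$ if there is a bijective one. For a linear order $\tau$, the tournament $K_\tau$ has an edge $(i,j)$ whenever $i<j$ in $\tau$. Here $\omega$ is the order type of $\NN=\{1,2,\dots\}$ and $\omega^*$ is its reverse.

The sets of out-neighbors and in-neighbors of $v$ are $N^+(v)$ and $N^-(v)$. A \emph{neighbor} of $v$ is a member of either set, and $G$ is \emph{locally-finite} if each vertex has finitely many neighbors. A \emph{source} has no in-neighbors and a \emph{sink} has no out-neighbors, so an isolated vertex is both. We write $\Gamma^+(v)$ for the set of vertices that can be reached from $v$ by a directed path, and $\Gamma^-(v)$ for the set of those from which $v$ can be reached. Both sets include $v$. An infinite directed path may run forward, backward, or both ways.

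\section{Spanning copies in countably-infinite tournaments}

\subsection{Ordering the vertices of an unavoidable oriented graph}

We first check that \ref{c4} supplies the hypotheses of Theorem~\ref{thm:span}. The conclusion $G\subseteq K_\omega$ below is a known fact about linear extensions, credited to Milner and Pouzet in \cite[Section 2.15]{F} (see also \cite[Lemma 2.1]{BDL}). We prove it using the argument of K\H{o}nig's lemma and the usual binary coding of finite sets.

\begin{lemma}\label{lem:order}
If a countably-infinite oriented graph $G$ satisfies \ref{c4}, then $G\subseteq K_\omega$, and $G$ has infinitely many sources and infinitely many sinks.
\end{lemma}

\begin{proof}
If $\Gamma^+(v)$ is infinite, then so is $\Gamma^+(w)$ for one of the finitely many out-neighbors $w$ of $v$. Iterating gives an infinite directed walk, which \ref{c4} forbids. So every $\Gamma^+(v)$ is finite, and by symmetry so is every $\Gamma^-(v)$.

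Take $V(G)=\NN$ and put $f(v)=\sum_{z\in\Gamma^-(v)}2^z$. As $G$ has no directed cycle, distinct vertices $v$ have distinct sets $\Gamma^-(v)$, and $\Gamma^-(v)\subsetneq\Gamma^-(w)$ for each edge $(v,w)$. Hence $f$ embeds $G$ in $K_\omega$.

Walking backward from any vertex, we must eventually stop at a source. So the finite sets $\Gamma^+(s)$, with $s$ a source, cover the infinite set $V(G)$, and there are infinitely many sources. The argument for sinks is symmetric.
\end{proof}

\subsection{One transitive subtournament is enough}

We now prove Theorem~\ref{thm:span} and deduce Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Since $G\subseteq K_\omega$, we can list $V(G)$ as $v_1,v_2,\dots$ so that $i<j$ for every edge $(v_i,v_j)$. Since $K_\omega\subseteq K$, there is a set $A=\{a_1,a_2,\dots\}\subseteq V(K)$ with $(a_i,a_j)\in E(K)$ whenever $i<j$. Fix also an enumeration of $V(K)$.

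We define $\varphi:V(G)\to V(K)$ in rounds. Suppose that the earlier rounds have defined it on $v_1,\dots,v_m$, where $m=0$ at the start. The next round has three steps.
\begin{enumerate}
\item Let $u$ be the first vertex of $K$ not yet used as an image. If $A\cap N^+(u)$ is infinite, call this set $B$ and let $x$ be a source of $G$. Otherwise $B:=A\cap N^-(u)$ is infinite, and we let $x$ be a sink of $G$. In either case choose $x$ outside the finite set consisting of $v_1,\dots,v_m$ and their neighbors.
\item Choose $n$ so large that $I=\{v_{m+1},\dots,v_n\}$ contains $x$ and its finitely many neighbors.
\item Set $\varphi(x)=u$ and call $x$ \emph{special}. Map the vertices of $I\setminus\{x\}$ into the infinite set $B$ one by one in their listed order, each to a vertex that comes later in $A$ than every vertex of $A$ used so far.
\end{enumerate}
No vertex of $K$ is used twice, and each round uses the first unused vertex of $K$ and maps the first unmapped vertex of $G$. So $\varphi$ is a bijection.

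Consider an edge of $G$. The non-special vertices are mapped into $A$ in increasing order, so the edge is preserved if neither end is special. Otherwise one end is the special vertex $x$ of some round. The other end $y$ lies in the set $I\setminus\{x\}$ of that round, so $\varphi(y)\in B$. If $B\subseteq N^+(u)$, then $x$ is a source, the edge is $(x,y)$, and $(u,\varphi(y))\in E(K)$. If $B\subseteq N^-(u)$, then $x$ is a sink, the edge is $(y,x)$, and $(\varphi(y),u)\in E(K)$. Thus $\varphi$ is an embedding.
\end{proof}

The only result we quote is Ramsey's theorem \cite{R}: if the pairs from an infinite set are colored with two colors, then some infinite subset has all its pairs of the same color.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications \ref{c1}$\Rightarrow$\ref{c2}$\Rightarrow$\ref{c3} hold by definition.

\ref{c3}$\Rightarrow$\ref{c4}: A subgraph of $K_\omega$ has no directed cycle, no vertex of infinite in-degree, and no infinite backward path. A subgraph of $K_{\omega^*}$ has no vertex of infinite out-degree and no infinite forward path.

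\ref{c4}$\Rightarrow$\ref{c1}: Let $K$ be a tournament on $\NN$, and color each pair $i<j$ according to whether $(i,j)\in E(K)$. Ramsey's theorem gives $K_\omega\subseteq K$ or $K_{\omega^*}\subseteq K$. Reversing all edges of both $G$ and $K$ changes neither \ref{c4} nor the set of embeddings of $G$ in $K$, so we may assume that $K_\omega\subseteq K$. By Lemma~\ref{lem:order} and Theorem~\ref{thm:span}, $G$ is a spanning subgraph of $K$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:span} also applies to some oriented graphs that fail \ref{c4}, such as an infinite forward path together with infinitely many isolated vertices. Among locally-finite oriented graphs its hypotheses are in fact necessary. Suppose that $G$ spans every countably-infinite tournament containing $K_\omega$. Then $G\subseteq K_\omega$, so each $\Gamma^-(v)$ is finite and contains a source. In a bijective embedding of $G$ in $K_{\ZZ}$, every integer therefore has the image of a source at or below it, so there are infinitely many sources. In a bijective embedding of $G$ in $K_{\omega+\omega^*}$, each of the infinitely many vertices sent to the final segment $\omega^*$ lies in $\Gamma^-(t)$ for some sink $t$. These sets are finite, so there are infinitely many sinks.
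\end{remark}

\end{document}
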